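\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\ii}{\mathrm{i}}

\title{Spanned hyperplanes and the maximum number\\ of minimal codewords}
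\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest number $M_q(n,k)$ of minimal codewords, up to scalars, in a linear $[n,k]_q$ code. For rates above $1/q$, the known upper and lower bounds differ by an exponential factor. Starting from the geometric description of minimality given by Alfarano, Borello and Neri, we show that in this range $M_q(n,k)$ equals $(1-1/q)^{n-k}\binom{n}{k-1}$ up to a factor $O(\sqrt{n-k+1})$. This gives its exponential growth for every rate and every field. For binary codes whose rate stays away from $1/2$, we determine $M_2(n,k)$ up to a constant factor. In particular, the maximum number of minimal codewords of a binary code of length $n$ is $\Theta((3/2)^n/\sqrt n)$. Finally, we disprove a conjecture of dela Cruz and Kurz on codes of fixed redundancy.
\end{abstract}

\section{Introduction}

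A nonzero word of a linear code $\C\subseteq\Fq^n$ is \emph{minimal} when its scalar multiples are the only codewords that vanish wherever it does. The number of such words measures the complexity of several objects attached to $\C$. For a binary code, it is the number of facets of the Voronoi region \cite{Agrell} and the size of the test set in minimal-vector decoding \cite{AB}. In the secret sharing scheme of Massey \cite{Massey}, the minimal authorized coalitions are read from minimal codewords. In matroid theory, the supports of minimal codewords are the circuits of the matroid represented by a parity-check matrix.

Much attention has been paid to \emph{minimal codes}, in which every nonzero word is minimal. Alfarano, Borello and Neri \cite{ABN}, and independently Tang, Qiu, Liao and Zhou \cite{TQLZ}, proved that a code is minimal exactly when the columns of a generator matrix form a cutting blocking set, that is, when every hyperplane is spanned by the columns lying on it. It is deduced in \cite{ABN} that the rate of minimal codes is asymptotically at most $1/q$. Sharper bounds and new constructions followed, see for instance \cite{ABNR,BDGP,ABDN}.

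Above the rate $1/q$, therefore, some codewords of a long code must fail to be minimal, and one may ask how many can still be minimal. Let $M_q(n,k)$ be the largest number of minimal codewords of an $[n,k]_q$ code, counted up to scalars. Equivalently, it is the largest number of hyperplanes spanned by $n$ points generating $PG(k-1,q)$. The problem of determining this function was raised for $q=2$ by Alahmadi, Aldred, dela Cruz, Sol\'e and Thomassen \cite{AADST1,AADST2}. Besides the trivial bound $(q^k-1)/(q-1)$, the basic upper estimate is a result of D\'osa, Szalkai and Laflamme \cite{DSL}, valid for all matroids.

\begin{lemma}
For all $1\le k\le n$ and every prime power $q$,
\begin{equation}\tag{DSL}\label{DSL}
M_q(n,k)\le\binom{n}{k-1}.
\end{equation}
\end{lemma}

Equality holds in \eqref{DSL} for MDS codes, but over a fixed field these give no information on long codes of constant rate. Agrell \cite{Agrell} improved the trivial bound, by a factor linear in $n$, for binary codes of rate above $1/2$. For fixed redundancy $t=n-k$, dela Cruz and Kurz \cite{dCK} improved \eqref{DSL} by a factor which tends to $1$ as $t$ grows, and they conjectured that
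\begin{equation}\label{eq:dCK}
M_2(k+t,k)=\Big(\frac{k}{t+1}\Big)^{t+1}+O(k^t).
\end{equation}
In the other direction, Ashikhmin and Barg \cite{AB} computed the average number of minimal codewords of a random code. Their formula shows that the trivial bound has the right order below the rate $1/q$. Above that rate it leaves an exponential gap. For binary codes of rate $R>1/2$, these results only place the exponent of $M_2(n,k)$ between $H_2(R)-1+R$ and $\min\{R,H_2(R)\}$, where $H_2$ is the binary entropy. We are not aware of any better bound on this exponent.

In this paper we close the gap. We prove that no code has more than $O(\sqrt{n-k+1})$ times as many minimal codewords as a random one, which determines the exponent for all rates and all fields. For binary codes of rate bounded away from $1/2$ we replace this factor by a constant. We also show that \eqref{eq:dCK} is false for $t=5$ and for every $t\ge7$.

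Our starting point is the characterization of \cite{ABN}, applied to one hyperplane at a time. We choose a random set of points of the code, and then a random hyperplane through them. A spanned hyperplane is selected with a probability that cannot be too small, and so there cannot be too many of them. Two earlier arguments are close to ours. The averaging is of the kind used by Frankl and F\"uredi \cite{FF} for cancellative set systems, and in the binary case we use a version of a character sum estimate of Linial and Samorodnitsky \cite{LS}. Remarks \ref{rem:FF} and \ref{rem:LS} explain the relations.

Section \ref{sec:prelim} fixes the notation and lists the results that we quote. In Section \ref{sec:spanned} we pass from minimal codewords to spanned hyperplanes and analyze the random choice described above. Section \ref{sec:bounds} contains the bounds. The main ones are Theorem \ref{thm:upper} and Corollary \ref{cor:exponent}, for all fields, and Theorem \ref{thm:binary}, for binary codes. In Section \ref{sec:constructions} we give two constructions: the first shows that the square root cannot be avoided at rate $1/q$, and the second is used to disprove \eqref{eq:dCK}. Section \ref{sec:conclusion} collects the questions that remain open.

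\section{Preliminaries}\label{sec:prelim}

\subsection{Linear codes}

Write $[n]=\{1,\dots,n\}$. For $c\in\Fq^n$, let $\supp(c)=\{i\mid c_i\ne0\}$ and $\wt(c)=|\supp(c)|$. An \emph{$[n,k]_q$ code} is a subspace of $\Fq^n$ of dimension $k\ge1$. We allow coordinates on which all codewords vanish. Throughout the paper we put
$$m:=n-k+1.$$

\begin{definition}
A nonzero word $c$ of a code $\C$ is \emph{minimal} if every $c'\in\C$ with $\supp(c')\subseteq\supp(c)$ is a scalar multiple of $c$. We denote by $M_w(\C)$ the number of minimal codewords of weight $w$, up to scalars, and we set $M(\C)=\sum_wM_w(\C)$. The maximum of $M(\C)$ over all $[n,k]_q$ codes is $M_q(n,k)$.
\end{definition}

For $S\subseteq[n]$, we write $\C(S)$ for the space of codewords with support in $S$. Our bounds are expressed through the quantities
$$B_q(n,k):=\Big(1-\frac1q\Big)^{n-k}\binom{n}{k-1},\qquad \gamma:=\prod_{i\ge1}(1-2^{-i})>0.288.$$
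Note that $\binom{n}{k-1}=\binom nm$.

\subsection{Projective systems}

Let $G$ be a generator matrix of an $[n,k]_q$ code $\C$, with columns $g_1,\dots,g_n$. The nonzero columns form a multiset of points of $PG(k-1,q)$, the \emph{projective system} of $\C$. A nonzero codeword $vG$, taken up to scalars, corresponds to the hyperplane $v^\perp$, and its $i$-th coordinate is zero exactly when $g_i\in v^\perp$. Consequently
\begin{equation}\label{eq:dimG}
\dim\C(S)=k-\dim\langle g_i\mid i\notin S\rangle .
\end{equation}

We also need the system of the dual code. Let $h_1,\dots,h_n$ be the columns of a parity-check matrix of $\C$, and for $S\subseteq[n]$ let $r(S)=\dim\langle h_i\mid i\in S\rangle$. We call $r$ the \emph{rank function} of $\C$. It satisfies
\begin{equation}\label{eq:dimH}
\dim\C(S)=|S|-r(S),\qquad r(S)\le n-k<m.
\end{equation}
A set $I$ is \emph{independent} if $r(I)=|I|$, and a \emph{basis} of $S$ is a maximal independent subset of $S$. If $B$ is a basis of $S$, then the restriction of $\C(S)$ to the coordinates in $S\setminus B$ is a bijection onto $\Fq^{S\setminus B}$.

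The next statement is a case of the matroid union theorem of Edmonds and Nash-Williams, see \cite[Section 11.3]{Oxley}.

\begin{theorem}\label{thm:union}
The largest size of a union of two independent subsets of $S$ is
$$\min_{T\subseteq S}\big(|S\setminus T|+2r(T)\big).$$
\end{theorem}

\subsection{Random subsets}

For a finite set $F$ and $s\in[0,1]$, we denote by $F_s$ the random subset containing each element independently with probability $s$. We use the following known inequalities.

\begin{lemma}\label{lem:tools}
Let $u>0$.
\begin{enumerate}
\item[(i)] \emph{(Harris \cite{Harris})} If $f$ is an increasing function and $g$ is a decreasing function on the subsets of $F$, then $\EE[f(F_s)g(F_s)]\le\EE f(F_s)\,\EE g(F_s)$.
\item[(ii)] \emph{(Boucheron, Lugosi and Massart \cite{BLM})} If $r$ is a rank function and $\mu=\EE\, r(F_s)>0$, then $\PP(r(F_s)\le\mu-u)\le\exp(-u^2/(2\mu))$.
\item[(iii)] \emph{(Chernoff)} If $Z$ is binomial with mean $\mu\ge u$, then $\PP(Z\le\mu-u)\le\exp(-u^2/(2\mu))$ and $\PP(|Z-\mu|>u)\le2\exp(-u^2/(3\mu))$.
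\end{enumerate}
\end{lemma}

Part (ii) is the lower tail inequality for self-bounding functions. It applies because the differences $r(Y)-r(Y\setminus\{i\})$, for $i\in Y$, lie in $\{0,1\}$ and have sum at most $r(Y)$.

Finally, for $0<m<n$ and $x=m/n$, we have by \cite[Ch.~10, Lemma 7]{MS}
\begin{equation}\label{eq:stirling}
\sqrt{2\pi m(1-x)}\,\binom nm\le x^{-m}(1-x)^{-(n-m)}\le\sqrt{8m(1-x)}\,\binom nm .
\end{equation}

\section{Spanned hyperplanes and minimal codewords}\label{sec:spanned}

In this section $\C$ is an $[n,k]_q$ code, with generator matrix $G$ and columns $g_1,\dots,g_n$.

\begin{definition}
A hyperplane of $PG(k-1,q)$ is \emph{spanned} if it is generated by the columns $g_i$ that it contains.
\end{definition}

The projective system is a cutting blocking set when all its hyperplanes are spanned. The following is the form, for a single codeword, of the characterization in \cite{ABN,TQLZ}.

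\begin{proposition}\label{prop:char}
A nonzero codeword $c=vG$ is minimal if and only if the hyperplane $v^\perp$ is spanned. In particular, a minimal codeword has weight at most $m$.
\end{proposition}

\begin{proof}
By definition, $c$ is minimal if and only if $\dim\C(\supp(c))=1$. By \eqref{eq:dimG}, this means that the columns in $v^\perp$ generate a space of dimension $k-1$. In that case $c$ has at least $k-1$ zero coordinates.
\end{proof}

\begin{definition}
Let $0<p\le1$. A \emph{$p$-sample} of $\C$ is a random pair $(S,X)$, where $S=[n]_p$ and, given $S$, the word $X$ is uniformly distributed in $\C(S)$.
\end{definition}

In geometric terms, each column is marked with probability $1-p$, and $X$ is given by a random linear form that vanishes on the marked columns. If a hyperplane is spanned, marked columns inside it tend to be independent, and they leave few competing forms. This is made precise in the next result.

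\begin{theorem}\label{thm:prob}
Let $(S,X)$ be a $p$-sample of $\C$ and let $c\in\C$ be minimal. Then
$$\PP(X=c)\ge\frac1q\,p^{\wt(c)}\Big(1-\frac{q-1}{q}\,p\Big)^{k-1}.$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:char}, there is a set $I$ of $k-1$ coordinates, disjoint from $\supp(c)$, such that the columns $g_i$ with $i\in I$ are linearly independent. By \eqref{eq:dimG},
$$\dim\C(S)\le k-|I\setminus S|=1+|I\cap S|.$$
The event $\supp(c)\subseteq S$ has probability $p^{\wt(c)}$ and is independent of $I\cap S$. When it occurs, $X$ equals $c$ with probability $q^{-\dim\C(S)}$. Hence
$$\PP(X=c)\ge p^{\wt(c)}\,\EE\, q^{-1-|I\cap S|}=\frac1q\,p^{\wt(c)}\Big(1-p+\frac pq\Big)^{k-1}.\qedhere$$
\end{proof}

\section{Bounds on the number of minimal codewords}\label{sec:bounds}

Theorem \ref{thm:prob} immediately restricts the weight enumerator of the minimal codewords.

\begin{theorem}\label{thm:enumerator}
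For every $[n,k]_q$ code $\C$ and every $0<p\le1$,
$$\sum_{w=1}^{m}M_w(\C)\,p^w\le\frac{q}{q-1}\Big(1-\frac{q-1}{q}\,p\Big)^{-(k-1)}.$$
\end{theorem}

\begin{proof}
There are $(q-1)M_w(\C)$ minimal codewords of weight $w$. The events $X=c$ in Theorem \ref{thm:prob} are pairwise disjoint, so their probabilities have sum at most $1$.
\end{proof}

A suitable choice of $p$ improves \eqref{DSL} by an exponential factor.

\begin{theorem}\label{thm:upper}
If $q(k-1)\ge n$, then
$$M_q(n,k)\le\sqrt{8(n-k+1)}\;B_q(n,k).$$
\end{theorem}

\begin{proof}
Let $x=m/n$ and $p=qx/(q-1)$. The hypothesis says that $x\le1-1/q$, so $p\le1$. Since $p^w\ge p^m$ for $w\le m$, and $k-1=n-m$, Theorem \ref{thm:enumerator} gives
$$M(\C)\le\frac{q}{q-1}\,p^{-m}(1-x)^{-(n-m)}=\Big(1-\frac1q\Big)^{m-1}x^{-m}(1-x)^{-(n-m)}.$$
The claim follows from \eqref{eq:stirling}.
\end{proof}

\begin{remark}\label{rem:FF}
A family of sets is \emph{cancellative} if $A\cup B=A\cup C$ implies $B=C$ for any three members $A,B,C$. Frankl and F\"uredi \cite{FF} proved that such a family has at most $2^w\binom nw/\binom{2w}{w}$ members of size $w\le n/2$, by averaging over subsets of size $2w$. Tolhuizen \cite{Tol} built cancellative families within a factor $O(\sqrt w)$ of this bound from cosets of binary linear codes. Theorem \ref{thm:enumerator} is a counterpart of the Frankl--F\"uredi argument for linear codes. It treats all fields and all weights together and takes the dimension into account.
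\end{remark}

\subsection{Asymptotic behaviour}

The matching lower bound is the random coding bound of Ashikhmin and Barg. We include a proof, since we need the dimension to be exactly $k$.

\begin{theorem}[\cite{AB}]\label{thm:lower}
For all $1\le k\le n$,
$$M_q(n,k)\ge\gamma\,q^{-(n-k)}\sum_{w=1}^{m}\binom nw(q-1)^{w-1}\ge\gamma\,B_q(n,k).$$
\end{theorem}

\begin{proof}
Let $t=n-k$ and let $H$ be a uniformly random $t\times n$ matrix over $\Fq$. Fix a set $W$ of size $w$, with $1\le w\le t+1$, an element $j\in W$, and a set $I$ of size $t$ with $W\setminus\{j\}\subseteq I\subseteq[n]\setminus\{j\}$. The columns indexed by $I$ are independent with probability $\prod_{i=1}^t(1-q^{-i})\ge\gamma$. Given this, with probability $(q-1)^{w-1}q^{-t}$ the column $j$ is a combination of the columns in $W\setminus\{j\}$ with all coefficients nonzero. If both events occur, then $\ker H$ has dimension $k$ and $W$ is the support of one of its minimal words. Summing over $W$ gives the first inequality. For the second, keep only the term $w=m$.
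\end{proof}

If $n\ge2$ and $q(k-1)\le n$, then $m\ge(1-1/q)n$. A median of a binomial distribution is at most its mean rounded up \cite{KB}, so $\sum_{w=1}^m\binom nw(q-1)^w\ge q^n/2-1\ge q^n/4$. In this range, therefore,
\begin{equation}\label{eq:lowrate}
\frac{\gamma}{4}\cdot\frac{q^k}{q-1}\le M_q(n,k)\le\frac{q^k-1}{q-1}.
\end{equation}
We can now compute the exponent at every rate. Let $H_q(x)=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x)$ be the $q$-ary entropy function.

\begin{corollary}\label{cor:exponent}
For every prime power $q$ and every $0<R<1$,
$$\lim_{n\to\infty}\frac1n\log_qM_q(n,\lceil Rn\rceil)=
\begin{cases}R&\text{if }R\le1/q,\\ H_q(1-R)-(1-R)&\text{if }R>1/q.\end{cases}$$
\end{corollary}

\begin{proof}
For $R\le1/q$ use \eqref{eq:lowrate}. For $R>1/q$ and $n$ large, Theorems \ref{thm:upper} and \ref{thm:lower} show that $M_q(n,k)$ and $B_q(n,k)$ have the same exponent, which is given by \eqref{eq:stirling}.
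\end{proof}

\begin{remark}
For $R>1/q$ we have $H_q(1-R)<1$. Thus the bound $1/q$ on the rate of minimal codes in \cite{ABN} has a robust form. Beyond that rate, the proportion of minimal codewords is at most $q^{-(1-H_q(1-R))n+o(n)}$, and this exponent is the best possible.
\end{remark}

There is also a bound that depends only on the length.

\begin{corollary}\label{cor:length}
There is an absolute constant $c>0$ such that, for all $q$ and all $n\ge2$,
$$\frac{c}{\sqrt n}\Big(2-\frac1q\Big)^n\le\max_kM_q(n,k)\le\frac{q}{q-1}\Big(2-\frac1q\Big)^n.$$
\end{corollary}

\begin{proof}
Take $p=(2-1/q)^{-1}$ in Theorem \ref{thm:enumerator}. Then $1-(q-1)p/q=p$, so $M(\C)\le\frac{q}{q-1}p^{-m-(k-1)}=\frac{q}{q-1}p^{-n}$. For the lower bound, the numbers $\binom nj(1-1/q)^j(2-1/q)^{-n}$, with $0\le j\le n$, form a binomial distribution. By Chebyshev's inequality the largest of them is $\Omega(1/\sqrt n)$, and it is attained at some $j\ge1$. Apply Theorem \ref{thm:lower} with $m=j$.
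\end{proof}

\subsection{Binary codes}

In this subsection $q=2$, and we identify a vector with its support. The square root in Theorem \ref{thm:upper} has a clear origin. The count is governed by weights close to $m$, and we bounded the probability that $X$ has such a weight by $1$. We now show that, when the rate is bounded away from $1/2$ from above, every single weight has probability $O(1/\sqrt m)$, whatever the code.

We need four lemmas. For real $\theta$, put
$$\rho(\theta):=\max\{|\cos(\theta/2)|,\,|\sin(\theta/2)|\}.$$
This function has period $\pi$, and $\rho(\theta)\le e^{-\theta^2/8}$ for $|\theta|\le\pi/2$. Hence, for every $u>0$,
\begin{equation}\label{eq:integral}
\frac1{2\pi}\int_0^{2\pi}\rho(2\theta)^u\,d\theta=\frac1{2\pi}\int_0^{2\pi}\rho(\theta)^u\,d\theta\le\frac{2}{\sqrt u}.
\end{equation}

\begin{definition}
Let $\D$ be a binary linear code, possibly zero, on a coordinate set $S$, with rank function $r$. Its \emph{excess} is
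$$\exc(\D):=\max_{T\subseteq S}\big(|T|-2r(T)\big)\ge0.$$
\end{definition}

Taking $T=S$, we see that the excess is at least the length minus twice the codimension.

\begin{lemma}\label{lem:LS}
If $X$ is uniformly distributed in a binary linear code $\D$, then $|\EE\, e^{\ii\theta|X|}|\le\rho(\theta)^{\exc(\D)}$ for every real $\theta$.
\end{lemma}

\begin{proof}
Let $T$ attain the maximum in the definition of the excess. Every $T'\subseteq T$ satisfies $|T\setminus T'|+2r(T')\ge2r(T)$. So, by Theorem \ref{thm:union}, $T$ has two disjoint bases $B_1$ and $B_2$.

Condition on the coordinates of $X$ outside $T$. Then $X\cap T$ is uniformly distributed in a coset of $\D(T)$. Let $U\subseteq\F_2^T$ be the dual of $\D(T)$, that is, the row space of the parity-check matrix restricted to $T$. For $j=1,2$, restriction to $B_j$ is a bijection from $U$ onto $\F_2^{B_j}$.

For $x\in\{0,1\}$ we have $e^{\ii\theta x}=f_0+f_1(-1)^x$, where $f_0=(1+e^{\ii\theta})/2$ and $f_1=(1-e^{\ii\theta})/2$. Here $|f_0|^2+|f_1|^2=1$ and $\max\{|f_0|,|f_1|\}=\rho(\theta)$. Expand the product over $T$. The characters outside $U$ have mean zero on the coset, so the conditional expectation of $e^{\ii\theta|X|}$ has modulus at most
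$$\sum_{\chi\in U}\prod_{i\in T}|f_{\chi_i}|\le\rho(\theta)^{|T|-2r(T)}\sum_{\chi\in U}\ \prod_{i\in B_1}|f_{\chi_i}|\prod_{i\in B_2}|f_{\chi_i}|.$$
For $j=1,2$ we have $\sum_{\chi\in U}\prod_{i\in B_j}|f_{\chi_i}|^2=1$. By the Cauchy--Schwarz inequality, the last sum in the display is at most $1$.
\end{proof}

\begin{remark}\label{rem:LS}
Linial and Samorodnitsky \cite{LS} proved that, in a binary code of length $N$ and fixed rate greater than $1/2$, any given weight is taken by a fraction $O(1/\sqrt N)$ of the words. Lemma \ref{lem:LS} is a version of their estimate. It does not suffice for us, because the code $\C(S)$ will typically have rate close to $1/2$ and may have excess zero. The next lemma replaces $\C(S)$ by a punctured code, and the two after it show that this code has large excess.
\end{remark}

\begin{lemma}\label{lem:square}
Let $\D$ be a binary linear code on $S$ with rank function $r$, and let $X$ and $A$ be independent and uniformly distributed in $\D$. Put
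$$\Delta(S,A):=|A|-2\big(r(S)-r(S\setminus A)\big).$$
Then, for every real $\theta$,
$$|\EE\, e^{\ii\theta|X|}|^2\le\EE\,\rho(2\theta)^{\max\{\Delta(S,A),0\}}.$$
\end{lemma}

\begin{proof}
The words $X$ and $X+A$ are independent and uniform, and $|X|-|X+A|=2|X\cap A|-|A|$. Hence
$$|\EE\, e^{\ii\theta|X|}|^2=\EE\, e^{\ii\theta(|X|-|X+A|)}\le\EE_A\big|\EE_X\,e^{2\ii\theta|X\cap A|}\big|.$$
For fixed $A$, the vector $X\cap A$ is uniform in the restriction of $\D$ to the coordinates in $A$. The dual of this restriction consists of the words of $\D^\perp$ that vanish on $S\setminus A$, so it has dimension $r(S)-r(S\setminus A)$. The restricted code thus has excess at least $\max\{\Delta(S,A),0\}$, and Lemma \ref{lem:LS} applies.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $r$ be a rank function on $F$, and let $L>0$ and $z\ge0$ be such that $|T|\le L(r(T)+z)$ for all $T\subseteq F$. Then, for $0\le s<1$,
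$$\EE\, r(F_s)\ge\Big(\frac{|F|}{L}-z\Big)\big(1-(1-s)^L\big).$$
\end{lemma}

\begin{proof}
Let $g(s)=\EE\, r(F_s)$ and $b=|F|/L-z$. Differentiating with respect to the probability of each element gives
$$g'(s)=\sum_{i\in F}\PP\big(r(F_s\cup\{i\})>r(F_s\setminus\{i\})\big).$$
The $i$-th event is independent of whether $i\in F_s$. It follows that $(1-s)g'(s)$ is the expected number of $i\in F$ with $r(F_s\cup\{i\})>r(F_s)$. The other elements of $F$ form a set of rank $r(F_s)$, which has size at most $L(r(F_s)+z)$. Therefore $(1-s)g'(s)\ge L(b-g(s))$. This says that $(b-g(s))(1-s)^{-L}$ is non-increasing, and its value at $s=0$ is $b$.
\end{proof}

From now on $\C$ is a binary $[n,k]$ code with $n>2m$, its rank function is $r$, and
$$p:=\frac{2m}{n},\qquad\beta:=1-p,\qquad\delta:=\frac{\beta}{64}.$$
We write $\exc(S)$ for the excess of $\C(S)$, regarded as a code on $S$. Its rank function is the restriction of $r$.

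\begin{lemma}\label{lem:event}
Let $(S,A)$ be a $p$-sample of $\C$, and let $\Ev$ be the event that $\exc(S)<\delta m$ and $\Delta(S,A)<\delta m$. Then $\PP(\Ev)\le7e^{-\delta^2m/6}$.
\end{lemma}

\begin{proof}
Suppose first that some $T\subseteq[n]$ satisfies $p|T|-2r(T)\ge2\delta m$. Since $p|T|\le2m$, Lemma \ref{lem:tools}(iii) shows that $|S\cap T|>p|T|-\delta m$ except with probability $e^{-\delta^2m/4}$. This inequality implies $\exc(S)\ge\delta m$, so we are done. We may therefore assume, with $L:=2/p=n/m>2$, that
\begin{equation}\label{eq:balanced}
|T|\le L\big(r(T)+\delta m\big)\qquad\text{for all }T\subseteq[n].
\end{equation}

\emph{Step 1: the size of $A$.} By Lemma \ref{lem:tools}(iii), we have $\big||S|-2m\big|\le\delta m$ except with probability $2e^{-\delta^2m/6}$. Fix such a set $S$ with $\exc(S)<\delta m$. By Theorem \ref{thm:union}, $S$ has bases $B_1,B_2$ with $|B_1\cup B_2|>|S|-\delta m$. Since $r(S)<m$,
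$$|B_1\cap B_2|=2r(S)-|B_1\cup B_2|\le2\delta m\qquad\text{and}\qquad\big||S|-2r(S)\big|\le\delta m.$$
Let $J_j=S\setminus B_j$ for $j=1,2$. Then $|J_1\cap J_2|\le\delta m$, and $|J_j|=|S|-r(S)$ lies within $\delta m$ of $m$. Each $A\cap J_j$ is a uniformly random subset of $J_j$. So, except with probability $4e^{-\delta^2m/3}$, both sizes $|A\cap J_j|$ are within $\delta m$ of $|J_j|/2$. Moreover
$$|A|=|A\cap J_1|+|A\cap J_2|-|A\cap J_1\cap J_2|+|A\cap B_1\cap B_2|,$$
and the last two terms together change the sum by at most $2\delta m$. We conclude that
\begin{equation}\label{eq:step1}
\PP\big(\exc(S)<\delta m\ \text{ and }\ \big||A|-m\big|>5\delta m\big)\le6e^{-\delta^2m/6}.
\end{equation}

\emph{Step 2: the rank of $Y:=S\setminus A$.} Fix a codeword $a$ with $|a|\le m+5\delta m$, and let $F=[n]\setminus a$. By \eqref{eq:dimH}, for every $y\subseteq F$,
$$\PP(A=a,\ Y=y)=\Big(\frac p2\Big)^{|a|+|y|}(1-p)^{|F|-|y|}\,2^{\,r(a\cup y)}.$$
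Thus, given $A=a$, the law of $Y$ is the law of $F_s$ reweighted by the increasing function $y\mapsto2^{r(a\cup y)}$, where
$$s=\frac{p/2}{1-p/2}=\frac1{L-1}.$$
By Lemma \ref{lem:tools}(i), for every real $u$,
\begin{equation}\label{eq:domination}
\PP\big(r(Y)\le u\mid A=a\big)\le\PP\big(r(F_s)\le u\big).
\end{equation}

We have $|F|\ge(L-1-5\delta)m$, and so $|F|/L-\delta m\ge(1-1/L-4\delta)m$. Note also that
$$1-\frac1L=\frac{1+\beta}{2},\qquad\Big(1-\frac1L\Big)(1-s)=\beta,\qquad(1-s)^{L-1}\le\frac1e.$$
Hence \eqref{eq:balanced} and Lemma \ref{lem:rank} give
$$\EE\, r(F_s)\ge\Big(\frac{1+\beta}{2}-\frac{\beta}{e}-4\delta\Big)m\ge\Big(\frac12+\frac\beta8-4\delta\Big)m.$$
This mean is at most $m$. By Lemma \ref{lem:tools}(ii) and \eqref{eq:domination}, after averaging over $a$,
\begin{equation}\label{eq:step2}
\PP\Big(|A|\le m+5\delta m\ \text{ and }\ r(Y)\le\Big(\frac12+\frac\beta8-5\delta\Big)m\Big)\le e^{-\delta^2m/2}.
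\end{equation}

\emph{Step 3: conclusion.} If $\exc(S)<\delta m$ and neither of the events in \eqref{eq:step1} and \eqref{eq:step2} occurs, then
$$\Delta(S,A)\ge(1-5\delta)m-2m+\Big(1+\frac\beta4-10\delta\Big)m=\Big(\frac\beta4-15\delta\Big)m=\delta m.$$
So $\Ev$ is contained in the union of those two events.
\end{proof}

\begin{proposition}\label{prop:anti}
Let $(S,X)$ be a $p$-sample of $\C$. Then, for every integer $w$,
$$\PP(|X|=w)\le\frac{2^{10}}{\beta\sqrt m}.$$
\end{proposition}

\begin{proof}
Let $\varphi_S(\theta)=\EE[e^{\ii\theta|X|}\mid S]$. If $\exc(S)\ge\delta m$, then $|\varphi_S(\theta)|\le\rho(\theta)^{\delta m}$ by Lemma \ref{lem:LS}. Otherwise $|\varphi_S(\theta)|^2\le\rho(2\theta)^{\delta m}+\PP(\Ev\mid S)$ by Lemma \ref{lem:square}. In both cases,
$$|\varphi_S(\theta)|\le\rho(\theta)^{\delta m}+\rho(2\theta)^{\delta m/2}+\PP(\Ev\mid S)^{1/2}.$$
By Fourier inversion, $\PP(|X|=w\mid S)\le\frac1{2\pi}\int_0^{2\pi}|\varphi_S(\theta)|\,d\theta$. We average over $S$, and use \eqref{eq:integral}, the concavity of the square root and Lemma \ref{lem:event}. This gives
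$$\PP(|X|=w)\le\frac{2+2\sqrt2}{\sqrt{\delta m}}+\sqrt7\,e^{-\delta^2m/12}\le\frac{16}{\delta\sqrt m},$$
where the last step uses $\delta\le1$ and $e^{-y^2}\le1/y$ for $y>0$.
\end{proof}

We are ready to remove the square root.

\begin{theorem}\label{thm:binary}
Suppose that $k-1=\frac{1+\beta}{2}\,n$ with $\beta>0$. Then
$$0.288\cdot2^{k-n}\binom{n}{k-1}\le M_2(n,k)\le\frac{3000}{\beta^2}\cdot2^{k-n}\binom{n}{k-1}.$$
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. For the upper bound, note that $\beta=1-2m/n$, in agreement with the notation above. Let $\C$ be a binary $[n,k]$ code and let $x=m/n=p/2$. By Theorem \ref{thm:prob} and Proposition \ref{prop:anti}, for each $w$,
$$M_w(\C)\cdot\frac12\,p^w(1-x)^{n-m}\le\PP(|X|=w)\le\frac{2^{10}}{\beta\sqrt m}.$$
Minimal codewords have weight at most $m$, and $\sum_{w\le m}p^{-w}\le p^{-m}/\beta$. Therefore
$$M(\C)\le\frac{2^{10}}{\beta^2\sqrt m}\cdot2^{1-m}\,x^{-m}(1-x)^{-(n-m)}\le\frac{2^{10}\sqrt8}{\beta^2}\cdot2^{k-n}\binom nm,$$
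by \eqref{eq:stirling}. Finally, $2^{10}\sqrt8<3000$.
\end{proof}

\begin{corollary}\label{cor:binarylength}
We have $\max_kM_2(n,k)=\Theta\big((3/2)^n/\sqrt n\big)$.
\end{corollary}

\begin{proof}
The lower bound is in Corollary \ref{cor:length}. If $k\le0.55n$, then $M_2(n,k)\le2^{0.55n}<1.47^n$. If $k>0.55n$ and $n\ge40$, then Theorem \ref{thm:binary} applies with $\beta\ge1/20$. It remains to observe that $2^{k-n}\binom nm=2(3/2)^n\,\PP(Z=m)$, where $Z$ is binomial with parameters $n$ and $1/3$, and that $\PP(Z=m)=O(1/\sqrt n)$.
\end{proof}

\begin{remark}
In the language of matroids, Corollary \ref{cor:binarylength} says that the maximum number of circuits of a binary matroid on $n$ elements is $\Theta((3/2)^n/\sqrt n)$. For arbitrary matroids the maximum is $\binom{n}{\lfloor n/2\rfloor}$. Similarly, Corollary \ref{cor:length} shows that a Massey scheme over $\Fq$ with $n$ participants has $O((2-1/q)^n)$ minimal authorized coalitions.
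\end{remark}

\section{Construction of codes with many minimal codewords}\label{sec:constructions}

The lower bound of Theorem \ref{thm:lower} comes from random codes. In this section we describe two families with more structure. The first one is a part of the cutting blocking set of \cite{ABN}, which is the union of all lines joining $k$ points in general position. We keep only the lines through one of these points.

\begin{construction}\label{con:star}
Let $k\ge2$ and let $e_1,\dots,e_k$ be a basis of $\Fq^k$. Take the $q(k-1)$ points $e_j+\lambda e_1$, with $2\le j\le k$ and $\lambda\in\Fq$. They are the points of the lines $\langle e_1,e_j\rangle$ other than $e_1$.
\end{construction}

\begin{proposition}\label{prop:star}
Construction \ref{con:star} gives a $[q(k-1),k]_q$ code $\C$ with $M_m(\C)\ge q^{k-1}$.
\end{proposition}

\begin{proof}
The points generate the whole space. Each of the $q^{k-1}$ hyperplanes missing $e_1$ meets every line $\langle e_1,e_j\rangle$ in exactly one point of the system, and these $k-1$ points are independent. By Proposition \ref{prop:char} the corresponding codeword is minimal, and its weight is $n-(k-1)=m$.
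\end{proof}

\begin{remark}\label{rem:star}
For this code, Theorem \ref{thm:enumerator} with $p=1$ is attained up to the factor $q/(q-1)$. Moreover, \eqref{eq:stirling} with $x=1-1/q$ gives
$$M_q(n,k)\ge q^{k-1}\ge\frac{q-1}{q}\sqrt{\frac{2\pi m}{q}}\;B_q(n,k)\qquad\text{for }n=q(k-1).$$
So, for fixed $q$, the factor $\sqrt{n-k+1}$ in Theorem \ref{thm:upper} is needed at rate $1/q$. In particular, the constant in Theorem \ref{thm:binary} must depend on $\beta$.
\end{remark}

\subsection{Binary codes of fixed redundancy}

Let $t=n-k$ be fixed and let $k$ tend to infinity. The value in \eqref{eq:dCK} is attained when the columns of a parity-check matrix are spread evenly over a projective frame of $PG(t-1,2)$. It can be written as
$$(u_t+o(1))\,B_2(k+t,k),\qquad\text{where}\qquad u_t:=\frac{2^t(t+1)!}{(t+1)^{t+1}}.$$
Since $u_t\to0$, Theorem \ref{thm:lower} already contradicts \eqref{eq:dCK} for large $t$. When $t$ is odd, we gain a further factor $2$ by placing the columns in an affine space.

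\begin{construction}\label{con:even}
Let $t$ be odd and $n>t$. Let $H$ be the binary $t\times n$ matrix whose first row consists of ones and whose other entries are independent and uniformly random. Take the code $\ker H$.
\end{construction}

\begin{proposition}\label{prop:even}
If $n-k$ is odd, then $M_2(n,k)\ge2\gamma\,B_2(n,k)$.
\end{proposition}

\begin{proof}
Fix $t+1$ columns in Construction \ref{con:even}. The first $t$ of them are independent with probability $\prod_{i=1}^{t-1}(1-2^{-i})\ge\gamma$. Their sum has first coordinate $1$, because $t$ is odd, so the last column equals this sum with probability $2^{1-t}$. If both events occur, then $\ker H$ has dimension $k$ and the chosen columns are the support of a minimal word. Now sum over the $\binom{n}{t+1}$ choices.
\end{proof}

\begin{corollary}
The conjectured formula \eqref{eq:dCK} is false for $t=5$ and for every $t\ge7$.
\end{corollary}

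\begin{proof}
The sequence $u_t$ is decreasing, since $u_{t+1}/u_t=2\big(1+\frac1{t+1}\big)^{-(t+1)}<1$. We have $u_5<0.494<2\gamma$, so Proposition \ref{prop:even} settles all odd $t\ge5$. We also have $u_8<0.240<\gamma$, so Theorem \ref{thm:lower} settles all $t\ge8$.
\end{proof}

By Theorem \ref{thm:binary}, the true coefficient of $k^{t+1}$ lies between two absolute multiples of $2^{-t}/(t+1)!$.

\section{Conclusions and open problems}\label{sec:conclusion}

Reading minimal codewords as spanned hyperplanes, we have shown that random codes have the largest possible number of them, up to a factor $O(\sqrt{n-k+1})$. This determines the exponent of $M_q(n,k)$ for every field and every rate. For binary codes of rate bounded away from $1/2$, we have obtained the order of magnitude. We have not determined the constant, and we made no attempt to optimize the one in Theorem \ref{thm:binary}.\\

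\noindent\textbf{Problem 1.} What is the limit of $M_2(k+t,k)/k^{t+1}$ for fixed $t$? In particular, does \eqref{eq:dCK} hold for $t=4$ and for $t=6$?\\

The proof of Proposition \ref{prop:anti} relies on $\C(S)$ having rate close to $1/2$, so that a single puncturing produces a code of large excess. For $q>2$ the corresponding rate is $1/q$, and the argument does not apply.\\

\noindent\textbf{Problem 2.} For $q>2$ and rates bounded away from $1/q$ from above, is $M_q(n,k)=O(B_q(n,k))$?\\

A similar square root separates the bounds of Frankl--F\"uredi and Tolhuizen in Remark \ref{rem:FF}. Our way of removing it uses linearity in an essential manner.\\

\noindent\textbf{Problem 3.} Does every cancellative family of $w$-subsets of $[n]$, with $n\ge3w$, have $O\big(2^{-w}\binom nw\big)$ members?\\

Finally, when the rate tends to $1/q$ from above, codewords of many different weights contribute, and Remark \ref{rem:star} shows that $B_q(n,k)$ is then too small. The full sum in Theorem \ref{thm:lower} does have the right order for $q(k-1)\le n$, by \eqref{eq:lowrate}, and for binary codes of rate bounded away from $1/2$, by Theorem \ref{thm:binary}. This suggests the following statement.

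\begin{conjecture}
For every prime power $q$ there is a constant $K_q$ such that, for all $1\le k\le n$,
$$M_q(n,k)\le K_q\,q^{-(n-k)}\sum_{w=1}^{n-k+1}\binom nw(q-1)^{w-1}.$$
\end{conjecture}

Together with Theorem \ref{thm:lower}, this would give the order of magnitude of $M_q(n,k)$ for all parameters.

\end{document}
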